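\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Rt}{R_{\mathrm{test}}}
\newcommand{\Rs}{R_n^{\mathrm{spec}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

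\title{Kernel ridge regression beyond the polynomial regime:\\ a deterministic equivalent under a fourth moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a deterministic equivalent for the test error of kernel ridge regression (KRR) with any bounded kernel, any covariate distribution and any square-integrable response. At fixed ridge, its relative error is controlled by a single fourth moment. No concentration of quadratic forms is assumed.

For inner-product kernels on the sphere, it follows that the risk formula known in the polynomial regime $n\asymp d^\kappa$ holds whenever $n,d\to\infty$, with no relation between the two. On the hypercube it holds for $n=o(2^d)$, and this range is sharp. In the polynomial regime we obtain the optimal rate $n^{-1/2}$. For $n\le e^{cd}$ the formula holds for every ridge $\lambda\ge0$ away from the interpolation peak, without any genericity condition on the kernel. We also prove it for anisotropic sub-Gaussian covariates at every polynomial scale. Finally, Gegenbauer matrices obey the Marchenko--Pastur law for all degrees, and have no outliers for degrees up to $cd$.
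\end{abstract}

\tableofcontents

\section{Introduction}

Given i.i.d.\ samples $z_i=(x_i,y_i)$, $i\le n$, and a positive semi-definite kernel $H$ with reproducing kernel Hilbert space $\cH$, the KRR estimator and its test error are
\[
\hat f_\lambda=\arg\min_{f\in\cH}\Big\{\sum_{i=1}^n(y_i-f(x_i))^2+\lambda\|f\|_\cH^2\Big\},\qquad
\Rt=\E_{(x,y)}\big[(y-\hat f_\lambda(x))^2\big].
\]
We write $f_*(x)=\E[y|x]$. Our $\Rt$ includes the noise level $\sigma^2=\E(y-f_*(x))^2$.

A well-known formula predicts $\Rt$ from the eigenvalues $\xi_j$ of the kernel operator \cite{Sol99,JSS20,CBP21}. Let $\lambda_*>0$ solve $n-\lambda/\lambda_*=\sum_j\xi_j/(\xi_j+\lambda_*)$. Let $\TT$ be the operator on $L^2$ with the same eigenfunctions and with eigenvalues $\xi_j/(\xi_j+\lambda_*)$. The prediction is
\begin{equation}\label{eq:spec}
\Rs=\frac{\|f_*-\TT f_*\|_{2}^2+\sigma^2}{1-\Upsilon},\qquad \Upsilon=\frac1n\Tr(\TT^2).
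\end{equation}

Misiakiewicz \cite{Mis22} established the limit of this formula for inner-product kernels on the sphere and the hypercube, when $n\asymp d^\ell$ for a fixed integer $\ell$, and used it to explain multiple descent. His theorem requires a generic kernel and a random target. Misiakiewicz and Saeed \cite{MS24} later gave a non-asymptotic version for deterministic targets. Both proofs rest on the concentration of quadratic forms in the leading eigenfunctions. This property is hard to check without an explicit eigenbasis, and it can fail when the relevant degree is of order $d$.

We show here that it is not needed. It suffices that the functions which KRR can learn from $n$ samples have fourth moments smaller than the trivial bound.

The results are summarized in Section~\ref{sec:summary} and compared with earlier work in Section~\ref{sec:related}. Section~\ref{sec:general} states the main theorem, and Section~\ref{sec:app} applies it to inner-product kernels. The longer proofs are in the appendices.

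\subsection{Summary of main results}\label{sec:summary}

\subsubsection{KRR test error on the sphere and the hypercube}

\begin{theorem*}[KRR test error for all sample sizes]
There are absolute constants $c,C>0$ with the following property. Let $x$ be uniform on the sphere of radius $\sqrt d$ in $\R^d$, $d\ge3$. For every inner-product kernel $h(\ip{x}{x'}/d)$, every $n\ge2$, every $\lambda>0$ and every response with $\E y^2<\infty$,
\[
\big|\E\Rt-\Rs\big|\le C\big(1+h(1)/\lambda\big)^C\big(n^{-1/4}+e^{-cd}\big)\,\Rs .
\]
\end{theorem*}

Theorem~\ref{thm:sphere} also covers the hypercube for $n=o(2^d)$, bounds the fluctuations of $\Rt$, and gives the rate $n^{-1/2}$ when $n\le d^\kappa$. Theorem~\ref{thm:ridgeless} removes the dependence on $h(1)/\lambda$, and so includes $\lambda=0$, when $n\le e^{c_0d}$ and $\Upsilon$ stays away from $1$.

One might hope for a single statement for all of these $n$ and all $\lambda\ge0$. On the hypercube it is false (Remark~\ref{rmk:false}). On the sphere, we leave open the case $\lambda=0$, $n>e^{c_0d}$.

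\subsubsection{General kernels and anisotropic covariates}

The main result, Theorem~\ref{thm:main}, assumes no symmetry. It replaces the scalar $\lambda_*$ by a function of $x$. Theorem~\ref{thm:aniso} deduces \eqref{eq:spec} for anisotropic sub-Gaussian covariates at every polynomial scale, without diagonalizing the kernel. This setting was singled out as open in \cite{Mis22}.

\subsubsection{Spectrum of Gegenbauer matrices of arbitrary degree}

The Marchenko--Pastur law of \cite{Mis22} concerns Gegenbauer matrices of fixed degree $\ell$. Theorem~\ref{thm:MP} proves it for every sequence $(d,\ell)$ along which the dimension of the degree-$\ell$ eigenspace diverges. It also identifies the extreme eigenvalues for $\ell\le cd$.

\subsection{Notations}

We write $|\cdot|$ for a Hilbert norm and $\|\cdot\|_\op$, $\|\cdot\|_F$ for the operator and Frobenius norms. For a random vector, $\|X\|_p=(\E|X|^p)^{1/p}$ and $\|X\|=\|X\|_2$. A subscript $i$ on a function of $z=(x,y)$ means evaluation at $z_i$. The constants $c,C>0$ may change from line to line, while $c_0>0$ is a fixed, sufficiently small absolute constant.

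\section{Related work}\label{sec:related}

El Karoui \cite{EK10} analyzed kernel matrices for $n\asymp d$. The risk of KRR for $n\asymp d^\kappa$ was found in \cite{GMMM21} for $\kappa\notin\mathbb N$, and in \cite{Mis22,HL22,XHM22} for $\kappa\in\mathbb N$. Dimension-free equivalents for concentrated features are due to \cite{CM24}.

The closest work is \cite{MS24}. On the sphere, in the polynomial regime, it proves \eqref{eq:spec} with relative error $\widetilde O(\sqrt{d^{\ell-1}/n}+\sqrt{n/d^{\ell+1}})$, where $\ell$ is the integer nearest to $\log n/\log d$. This rate is at best $d^{-1/2}$. It requires growth conditions on the moments of the target, and a lower bound on $\lambda$ plus the high-degree mass of the kernel. We improve the rate and the range and remove these hypotheses. In exchange, our bounds hold in $L^1$ or in probability, whereas those of \cite{MS24} have polynomially small failure probability.

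For anisotropic data, \cite{PWZ24} treats $n\asymp d^2$. The recent paper \cite{RWL26} treats Gaussian covariates with power-law covariance, for polynomial kernels and polynomial targets.

The spectrum of kernel matrices in the polynomial regime is studied in \cite{LY22,DLMY23}. Extreme eigenvalues, for independent coordinates and fixed degree, are found in \cite{KNH24}. On the hypercube, Yaskov \cite{Yas25} proved the Marchenko--Pastur law for $\min(\ell,d-\ell)=o(d)$; see also \cite{BVZ21,Yas23} and the account in \cite{ChM26}. Local laws under optimal concentration of quadratic forms are proved in \cite{FMPW26,MM26}.

Several ideas below are borrowed. An input-dependent self-consistent equation for the posterior variance was derived with the replica method by Malzahn and Opper \cite{MO01}. The principle that small crossing terms force free behavior is central to \cite{BBvH23}. Lemma~\ref{lem:stab} extends the exchangeability argument of \cite{MR22}, and Lemma~\ref{lem:L1} uses polynomial extrapolation of the noise semigroup as in \cite{EI20}. Proposition~\ref{prop:edge} uses a discrete form of the Fock space representation of a Poisson process \cite{HP84}, under a coherence condition of the type in \cite{Tro08}.

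\section{A deterministic equivalent for general kernels}\label{sec:general}

\subsection{Definitions}

Let $H$ be a bounded measurable kernel with separable $\cH$. Let $\lambda>0$ and $\E y^2<\infty$. Put
\[
\phi(x)=H(x,\cdot)/\sqrt\lambda,\qquad \rho=1+\sup_x H(x,x)/\lambda .
\]
For a bounded function $s\ge1$, let $G_s=(I+n\E[\phi\phi^\sT/s])^{-1}$ and $\Psi(s)=1+\ip{\phi}{G_s\phi}\in[1,\rho]$. If $s\le(1+t)s'$ with $t\ge0$, then $G_s\preceq(1+t)G_{s'}$, and hence
\begin{equation}\label{eq:contr}
\Psi(s)\le\big(1+(1-1/\rho)t\big)\Psi(s').
\end{equation}
So the iterates of $\Psi$ converge uniformly to a unique fixed point. From now on $s$ is this fixed point and $G=G_s$. Define
\[
u(x)=G^{1/2}\phi(x)/\sqrt{s(x)},\qquad K(x,x')=\ip{u(x)}{u(x')},\qquad T=n\E[uu^\sT]=I-G .
\]
Then $|u|^2=1-1/s$ and $n\E_{x'}K(x,x')^2=\ip{u}{Tu}\le1-1/\rho$. Therefore the equation
\begin{equation}\label{eq:g}
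s(x)g(x)=s(x)+n\E_{x'}\big[K(x,x')^2s(x')g(x')\big]
\end{equation}
has a unique bounded solution $g$, with $g\ge1$ and $sg\le\rho^2$.

Let $\bar f$ minimize $n\E[(y-f(x))^2/s(x)]+\lambda\|f\|_\cH^2$, and let $b=y-\bar f(x)$. The deterministic equivalent and its empirical version are
\[
R_n=\E[g\,b^2],\qquad \widehat R_n=\E[b^2]+\frac1n\sum_{i=1}^n(g_i-1)b_i^2 .
\]
The error is governed by
\begin{equation}\label{eq:eta}
\eta=\frac1n+\sup_{|a|\le1}n\E\ip{u(x)}{a}^4 .
\end{equation}
The supremum is always at most $1$. The condition $\eta\to0$ thus asks only for some improvement on the trivial bound. It can be checked on the two-point function $K$.

\begin{lemma}\label{lem:delta}
Let $\delta=\sup_xn\E_{x'}K(x,x')^4$. Then $\eta\le1/n+\delta^{1/3}$.
\end{lemma}

\begin{proof}
Let $e=\ip{u}{a}$ with $|a|\le1$. Then
\[
n\E e^8=\ip{n\E[e^4u^{\otimes4}]}{a^{\otimes4}}\le\big(n^2\E[e(x)^4e(x')^4K(x,x')^4]\big)^{1/2}\le(\delta\, n\E e^8)^{1/2}.
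\]
Hence $n\E e^8\le\delta$. Since $n\E e^2\le1$, H\"older's inequality gives $n\E e^4\le\delta^{1/3}$.
\end{proof}

\subsection{The test error}

\begin{theorem}[Deterministic equivalent for KRR]\label{thm:main}
There is an absolute constant $C$ such that, in the above setting and for every $n\ge2$,
\begin{align}
|\E\Rt-R_n|&\le C\rho^C\eta^{1/2}R_n,\label{eq:m1}\\
\E|\Rt-\widehat R_n|&\le C\rho^C\eta^{1/4}R_n,\label{eq:m2}\\
\E|\Rt-R_n|&\le C\rho^C\eta^{1/2}\|b\|_4^2 .\label{eq:m3}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The empirical term in \eqref{eq:m2} is needed because a square-integrable response may live on a set that the sample never visits. Uniform integrability excludes this.

\begin{corollary}\label{cor:ui}
Along a sequence of problems with $\rho=O(1)$, $\eta\to0$ and $y^2$ uniformly integrable, $\E|\Rt-R_n|\to0$.
\end{corollary}

\begin{proof}
We have $\bar f=\sqrt s\ip{u}{a}$ with $a=n\E[uy/\sqrt s]$ and $|a|^2\le n\E y^2$. So $\E\bar f^2=O(1)$ and $\E\bar f^4=O(\eta n)$. The variable $Z=(g-1)b^2$ therefore has bounded mean, and $\E[Z\ind_{Z>tn}]\to0$ for each $t>0$. Now $\E|\widehat R_n-R_n|\le\sqrt{t\E Z}+2\E[Z\ind_{Z>tn}]$, and \eqref{eq:m2} concludes.
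\end{proof}

\section{Application: inner-product kernels}\label{sec:app}

\subsection{Test error on the sphere and the hypercube}

Let $d\ge3$, and let $x$ be uniform on the sphere of radius $\sqrt d$ or on $\{\pm1\}^d$. Let $Y_k(x)\in\R^{B_k}$ list an orthonormal basis of the spherical harmonics, or of the parities, of degree $k$. The Gegenbauer polynomials are given by $Q_k(\ip{x}{x'}/d)=\ip{Y_k(x)}{Y_k(x')}/B_k$, and $|Q_k|\le Q_k(1)=1$ at all such arguments. An inner-product kernel is a kernel $h(\ip{x}{x'}/d)$ with $h=\sum_k\xi_kB_kQ_k$, $\xi_k\ge0$ and $h(1)<\infty$.

Put $t_k=\xi_k/(\xi_k+\lambda_*)$. By substitution, $s=n\lambda_*/\lambda$ and $g=1/(1-\Upsilon)$ are constant, and
\begin{equation}\label{eq:hom}
u=\big(\sqrt{t_k/n}\,Y_k\big)_{k\ge0},\qquad\sum_kt_kB_k\le n,\qquad\bar f=\TT f_*,\qquad R_n=\Rs .
\end{equation}

\begin{theorem}[All sample sizes]\label{thm:sphere}
On the sphere and the hypercube, \eqref{eq:m1}--\eqref{eq:m3} hold with $R_n=\Rs$ and $\rho=1+h(1)/\lambda$. Uniformly in the kernel and in $\lambda$:
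\begin{enumerate}
\item[(a)] $\eta\le C_\kappa/n$ if $n\le d^\kappa$, and $\eta\le Cn^{-1/2}$ if $n\le e^{c_0d}$;
\item[(b)] on the sphere, $\eta\le Ce^{-cd}$ for all $n\ge e^{c_0d}$;
\item[(c)] on the hypercube, $\eta\to0$ whenever $n\to\infty$ and $n/2^d\to0$.
\end{enumerate}
\end{theorem}

The bounds on $\eta$ are proved in Appendix~\ref{app:eta}.

To recover the regime of \cite{Mis22}, fix $\ell$ and $\lambda$, keep $h(1)$ and $\E y^2$ bounded, and let $n/B_\ell\to\psi$. Suppose that $n\xi_k\to\infty$ for $k<\ell$, $\sup_{k>\ell}n\xi_k\to0$, $\xi_\ell B_\ell\to\mu_\ell>0$ and $\sum_{k>\ell}\xi_kB_k\to\mu_{>\ell}$. With $\zeta=(\lambda+\mu_{>\ell})/\mu_\ell$, the number $t_\ell$ tends to the solution $t\in(0,1)$ of
\begin{equation}\label{eq:t}
\psi=t+\frac{\zeta t}{1-t}.
\end{equation}
Writing $\mathsf P$ for projections by degree, we obtain
\[
\Rs=\frac{(1-t)^2\|\mathsf P_\ell f_*\|^2+\|\mathsf P_{>\ell}f_*\|^2+\sigma^2}{1-t^2/\psi}+o(1).
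\]
After subtracting $\sigma^2$, this is the test error in \cite[Theorem 3]{Mis22}.

\begin{remark}[The rate $n^{-1/2}$ for the fluctuations is optimal]
Let $y$ be standard Gaussian and independent of $x$. Given the covariates, $\Rt-1$ is a Gaussian quadratic form with an $n\times n$ matrix $A\succeq0$. Its $L^1$ distance from any constant is at least $c\|A\|_F\ge c\Tr(A)/\sqrt n$. So $\E|\Rt-R|\ge c(\E\Rt-1)/\sqrt n$ for every deterministic $R$.
\end{remark}

\subsection{Arbitrarily small ridge}

At $\lambda=0$ we define $\hat f_\lambda$ and $t_k$ by their limits as $\lambda\downarrow0$, and the other quantities through \eqref{eq:hom}. Then $\hat f_0$ is the least squares solution of minimum norm.

\begin{theorem}[All ridges]\label{thm:ridgeless}
On the sphere or the hypercube, consider any sequence of inner-product kernels, responses in $L^2$ and ridges $\lambda\ge0$. Suppose that $n\to\infty$, $n\le e^{c_0d}$ and $\limsup\Upsilon<1$. Then
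\[
\Rt=\widehat R_n+O_\P(\eta^{1/4})\,\Rs,\qquad \Rt=\Rs+O_\P(\eta^{1/2})\,\|b\|_4^2,
\]
where $\eta$ obeys Theorem~\ref{thm:sphere}(a).
\end{theorem}

The proof is in Appendix~\ref{app:ridgeless}. No self-induced regularization is needed. For example, the theorem covers polynomial least squares and interpolation with the kernel $Q_\ell$. The condition on $\Upsilon$ says that the denominator in \eqref{eq:spec} stays away from zero.

\begin{remark}[An exponential bound on $n$ is necessary on the hypercube]\label{rmk:false}
Take $d$ odd, $n=\lceil2^{d/2}\rceil$, $\lambda=0$, standard Gaussian $y$ independent of $x$, and $H(x,x')=\ind_{x'=\pm x}+\prod_jx_jx_j'$. Then $\Upsilon\le n2^{1-d}+1/n$, so $\Rs$ and $\widehat R_n$ tend to $1$. With probability bounded away from zero, the sample has no repeated point and exactly one pair with $x_i=-x_j$. The odd part of the interpolant is then $\pm\frac12(y_i-y_j)$ times the full parity. Hence $\Rt\ge1+(y_i-y_j)^2/4$.
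\end{remark}

\subsection{Limiting spectrum of Gegenbauer matrices}

Let $\bQ_\ell=(Q_\ell(\ip{x_i}{x_j}/d))_{i,j\le n}$. Let $\nu_{\MP,\psi}$ be the Marchenko--Pastur law with mean $1$ and edges $(1\pm\sqrt\psi)^2$.

\begin{theorem}[All degrees]\label{thm:MP}
On the sphere or the hypercube, let $(n,d,\ell)$ be any sequence with $d\ge3$, $n\to\infty$ and $n/B_\ell\to\psi\in(0,\infty)$. The empirical spectral distribution $\hat\nu_n$ of $\bQ_\ell$ converges weakly to $\nu_{\MP,\psi}$ in probability.

If moreover $n\le e^{c_0d}$, the largest and the $\min(n,B_\ell)$-th largest eigenvalues converge in probability to $(1+\sqrt\psi)^2$ and $(1-\sqrt\psi)^2$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:m1} with $h=Q_\ell$, fixed $\lambda>0$, and standard Gaussian $y$ independent of $x$. We have $\eta\to0$: by Theorem~\ref{thm:sphere} along subsequences with $d\to\infty$, and by Step 4 of Appendix~\ref{app:eta} along subsequences with $d$ fixed. Direct computation gives $\E\Rt=1+B_\ell^{-1}\E\Tr[\bQ_\ell(\bQ_\ell+\lambda)^{-2}]$. Also $\Upsilon\to t^2/\psi$, where $t$ solves \eqref{eq:t} with $\zeta=\lambda$. The quadratic equation for the Stieltjes transform of $\nu_{\MP,\psi}$ shows that $t=\psi\int v(v+\lambda)^{-1}\nu_{\MP,\psi}(dv)$. Hence
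\begin{equation}\label{eq:MPid}
\psi\int\frac{v\,\E\hat\nu_n(dv)}{(v+\lambda)^2}\longrightarrow\frac{t^2}{\psi-t^2}=-\frac{dt}{d\lambda}=\psi\int\frac{v\,\nu_{\MP,\psi}(dv)}{(v+\lambda)^2}.
\end{equation}
The measures $\E\hat\nu_n$ have mean $1$, so they are tight. Integrating \eqref{eq:MPid} in $\lambda$ identifies the Stieltjes transform of every limit point. Thus $\E\hat\nu_n\to\nu_{\MP,\psi}$. Changing one $x_i$ moves the distribution function of $\hat\nu_n$ by at most $2/n$, so its variance at each point is $O(1/n)$. This proves the first claim.

For the second, Proposition~\ref{prop:edge} and Lemma~\ref{lem:coh}, applied to $u=Y_\ell/\sqrt{B_\ell}$, exclude outliers. The reverse inequalities follow from the first claim.
\end{proof}

Concentration of quadratic forms, the criterion used in \cite{Mis22}, fails in part of this range. On the hypercube, let $A$ be the matrix on parities induced by swapping the first two coordinates. Then $\ip{Y_\ell}{AY_\ell}/B_\ell$ equals a constant plus a random sign times $2\ell(d-\ell)/(d(d-1))$. Some bound on $n$ is also needed for the edges, since repeated points make $\bQ_\ell$ singular once $n\gg2^{d/2}$.

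\begin{remark}[The range $n=o(2^d)$ is sharp]
On the hypercube take $H(x,x')=\ind_{x=x'}$, $n/2^d\to\psi>0$, and $y$ as in the last proof. Then $\E\Rt-1\to\E[N/(N+\lambda)^2]$ with $N$ Poisson of mean $\psi$, while $\Rs-1$ tends to the right side of \eqref{eq:MPid}. The first transform comes from a discrete measure and the second from a continuous one. So they differ for some $\lambda>0$.
\end{remark}

\subsection{Anisotropic covariates}

\begin{theorem}[Sub-Gaussian covariates]\label{thm:aniso}
Fix $a,L,\lambda>0$. Let $x=\Gamma\omega$, where $\omega\in\R^d$ has independent centered coordinates with $\E e^{\omega_j^2/L}\le2$, and where $\|\Gamma\|_F\le L$ and $\|\Gamma\|_\op\le d^{-a}$. Let $H(x,x')=h(\ip{x}{x'})$, where $h(t)=\sum_kh_kt^k$ has $h_k\ge0$ and $h(t)\le Le^{Lt}$ for $t\ge0$. If $n\to\infty$, $n\le d^L$, and $y^2$ is uniformly integrable along the sequence, then
\[
\Rt=\Rs+o_\P(1).
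\]
\end{theorem}

The proof is in Appendix~\ref{app:aniso}. The scaling of \cite{EK10} corresponds to $\Gamma=\Sigma^{1/2}/\sqrt d$ with $\|\Sigma\|_\op=O(1)$.

\appendix

\section{Proof of Theorem \ref{thm:main}: the deterministic equivalent}\label{app:main}

\subsection{Outline of the proof}

We construct an explicit approximate solution of the normal equations, compute its test error, and show that it is close to the true solution.

Write $\hat f_\lambda=\ip{\hat\theta}{\phi}$ and $\bar f=\ip{\bar\theta}{\phi}$ with $\hat\theta,\bar\theta\in\cH$. The optimality conditions give
\[
\bar\theta=n\E[\phi b/s],\qquad \Big(I+\sum_i\phi_i\phi_i^\sT\Big)(\hat\theta-\bar\theta)=\sum_i\phi_ib_i-\bar\theta .
\]
Set $\gamma=b/\sqrt s$, $m=n\E[u\gamma]$ and $w=G^{-1/2}(\hat\theta-\bar\theta)$. Then $y-\hat f_\lambda(x)=\sqrt s\,(\gamma-\ip{u}{w})$, and
\begin{equation}\label{eq:exact}
(I-T)w=\sum_iu_i\alpha_i^*-m,\qquad\gamma_i-\ip{u_i}{w}=(1-|u_i|^2)\alpha_i^*,
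\end{equation}
where the second equation defines $\alpha^*$. If $b=0$, then $w=0$ and there is nothing to prove. Otherwise we rescale $y$ so that $n\E\gamma^2=1$. Then $|m|\le1$ and $1/n\le\E b^2\le R_n$.

We use the Hoeffding decomposition. Let $E_i$ integrate out $z_i$, and let $D_i=I-E_i$. A square-integrable random vector is the orthogonal sum of its components $X_S=\prod_{i\in S}D_i\prod_{i\notin S}E_i\,X$. Its part of pure degree $k$ is $X_{[k]}=\sum_{|S|=k}X_S$. If $X$ has pure degree $k$, then $\sum_iD_iX=kX$ and $\sum_i\|D_iX\|^2=k\|X\|^2$. If vectors $X_i=D_iX_i$ have degree at most $k$, then Cauchy--Schwarz in each component gives
\begin{equation}\label{eq:CS}
\Big\|\sum_iX_i\Big\|^2\le k\sum_i\|X_i\|^2 .
\end{equation}

Put $P=uu^\sT$ and $\Phi(W)=n\E[\ip{u}{Wu}P]$, and let
\[
\eps=\sqrt\eta\ge n^{-1/2},\qquad\chi=\eps+\eps^{1/2}\min\{1,(n\E\gamma^4)^{1/4}\}.
\]
The symbol $\lesssim$ hides a factor $C\rho^C$. The next proposition will be reused with a different $\rho$, so we list its hypotheses in full.

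\begin{proposition}\label{prop:approx}
Suppose that $n\ge2$, $\rho\ge1$, $|u|\le1$, $T=n\E P\preceq I$, $n\E\gamma^2=1$, and that $W_*=\sum_{j\ge0}\Phi^j(I)$ has norm at most $\rho$. Then there are a centered random vector $F$ with $\|F\|\lesssim1$, a random vector $r$ of degree less than $n$, and random $\alpha,q\in\R^n$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\sum_k(k+1)^2(\|q_{[k]}\|+\|r_{[k]}\|)\lesssim\eps$ and
\begin{equation}\label{eq:approx}
(I-T)F=\sum_iu_i\alpha_i-m-r,\qquad\gamma_i-\ip{u_i}{F}=(1-|u_i|^2)\alpha_i+q_i .
\end{equation}
\item[(b)] For deterministic self-adjoint $W$ with $\|W\|_\op\le1$, the variable
\[
Z=\ip{F}{(W-\Phi(W))F}-\sum_i\ip{u_i}{Wu_i}\gamma_i^2
\]
satisfies $|\E Z|\lesssim\eps$ and $\E|Z|\lesssim\chi$. For deterministic $a$, $\E|\ip{a}{F}|\lesssim\chi|a|$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:approx}}

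Define $\cC X=\sum_iD_i(P_iE_iX)=\sum_i(P_i-T/n)E_iX$. This operator raises pure degree by one, and
\begin{equation}\label{eq:comm}
D_i\cC X=D_i(P_iE_iX)+\cC D_iX .
\end{equation}
By \eqref{eq:eta} and Cauchy--Schwarz, deterministic unit vectors $a,a'$ satisfy
\begin{equation}\label{eq:mixed}
n\E\big[\ip{u}{a}^2\ip{u}{a'}^2\big]\le\eps^2,\qquad n\E\big[|\ip{u}{a}|\ip{u}{a'}^2\big]\le\eps .
\end{equation}

\medskip\noindent{\bf Step 1. Bounding the crossing terms.}
For $X$ of pure degree $k\ge1$ and $W$ as in (b), we claim that
\begin{align}
\big|\E\ip{\cC X}{W\cC X}-\E\ip{X}{\Phi(W)X}\big|&\le3k\eps\|X\|^2,\label{eq:cross}\\
\sum_i\E\ip{Wu_i}{\cC D_iX}^2&\le k^2\eps^2\|X\|^2.\label{eq:res}
\end{align}
Expand $\E\ip{\cC X}{W\cC X}$ as a sum over pairs $(i,j)$. The terms $i=j$ add up to
\[
(1-k/n)\,\E\ip{X}{(\Phi(W)-TWT/n)X},
\]
which is within $(k+1)\|X\|^2/n$ of $\E\ip{X}{\Phi(W)X}$. The $D_i$ are commuting orthogonal projections, so a term with $i\ne j$ equals
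\[
\E\big[\ip{u_i}{Wu_j}\ip{u_i}{E_iD_jX}\ip{u_j}{E_jD_iX}\big].
\]
By the inequality $2|ab|\le a^2+b^2$ and symmetry, the sum of these terms is bounded in absolute value by
\[
\sum_{i\ne j}\E\big[|\ip{u_i}{Wu_j}|\ip{u_i}{E_iD_jX}^2\big]\le\frac\eps n\sum_{i\ne j}\|D_jX\|^2\le k\eps\|X\|^2 .
\]
Here we integrated over $z_i$ first and used \eqref{eq:mixed}. This proves \eqref{eq:cross}.

For \eqref{eq:res}, condition on $z_i$. Then $\ip{Wu_i}{\cC D_iX}=\sum_{j\ne i}D_j[\ip{Wu_i}{u_j}\ip{u_j}{E_jD_iX}]$, and each term has degree $k$ in the other variables. By \eqref{eq:CS} and \eqref{eq:mixed}, the second moment is at most $k\eps^2\|D_iX\|^2$. Now sum over $i$.

\medskip\noindent{\bf Step 2. Constructing the approximate solution.}
Let $w_1=\sum_iD_i(u_i\gamma_i)$ and $w_{k+1}=-\cC w_k$. Then $w_k$ has pure degree $k$ and $\|w_1\|\le1$. Set
\[
N=\lfloor1/(6\eps\rho)\rfloor,\qquad F=\sum_{k=1}^Nw_k,\qquad\alpha_i=\gamma_i-\ip{u_i}{E_iF}.
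\]
The value $N=0$ is allowed. Since $N\le\sqrt n/6$, we have $N+1<n$.

Put $e_k=\E\ip{w_k}{W_*w_k}$. We have $I\preceq W_*\preceq\rho I$ and $\Phi(W_*)=W_*-I$. For $k\le N$, \eqref{eq:cross} gives
\[
e_{k+1}\le e_k-(1-3k\eps\rho)\|w_k\|^2\le\Big(1-\frac1{2\rho}\Big)e_k .
\]
Thus $\|w_k\|^2\le\rho e^{-(k-1)/(2\rho)}$ for $k\le N+1$. As $N+1>1/(6\eps\rho)$, it follows that
\begin{equation}\label{eq:decay}
\sum_{k\le N}k^{5}\|w_k\|\lesssim1,\qquad(N+1)^{5}\|w_{N+1}\|\lesssim\eps .
\end{equation}
In particular $\|F\|$, $\sum_i\|D_iF\|^2$ and $\sum_i\|\alpha_i\|^2$ are $\lesssim1$.

By construction,
\begin{equation}\label{eq:F}
F+w_{N+1}=w_1-\cC F=\sum_iD_i(u_i\alpha_i),\qquad E_i(u_i\alpha_i)=\frac{m-TE_iF}n .
\end{equation}
This gives the first equation in \eqref{eq:approx}, with $r=w_{N+1}+n^{-1}T\sum_{k\le N}kw_k$. Applying $D_i$ and \eqref{eq:comm}, we get
\begin{equation}\label{eq:DF}
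D_iF=u_i\alpha_i-\zeta_i,\qquad\zeta_i=\frac{m-TE_iF}n+\cC D_iF+D_iw_{N+1}.
\end{equation}
Since $\gamma_i-\ip{u_i}{F}=\alpha_i-\ip{u_i}{D_iF}$, the second equation holds with $q_i=\ip{u_i}{\zeta_i}$.

Consider more generally the vector $(\ip{Wu_i}{\zeta_i})_{i\le n}$. For $k\le N$, the contribution of $w_k$ has degree at most $k+1$ and, by \eqref{eq:res}, norm at most $2k\eps\|w_k\|$. The contribution of $m$ has degree at most $1$ and norm at most $\eps$. That of $w_{N+1}$ has degree at most $N+1$ and norm at most $\sqrt{N+1}\|w_{N+1}\|$. With \eqref{eq:decay}, this proves (a) and also
\begin{equation}\label{eq:zeta}
\sum_i\E\ip{Wu_i}{\zeta_i}^2\lesssim\eps^2 .
\end{equation}

\medskip\noindent{\bf Step 3. The mean of $Z$.}
Put $\beta=\ip{u}{Wu}$. Different degrees are orthogonal. So by \eqref{eq:cross} and \eqref{eq:decay}, $\E\ip{F}{(W-\Phi(W))F}$ equals, up to an error $\lesssim\eps$,
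\[
\sum_{k\le N}\big(\E\ip{w_k}{Ww_k}-\E\ip{w_{k+1}}{Ww_{k+1}}\big).
\]
This sum telescopes, and $\E\ip{w_1}{Ww_1}=n\E[\beta\gamma^2]-\ip{m}{Wm}/n$. Hence $|\E Z|\lesssim\eps$.

\medskip\noindent{\bf Step 4. Bounding the remainders.}
Let $\pi$ be a function of $z$ with $|\pi|\le1$. Let $X$ be $F$, or $WF$, or a deterministic vector of norm at most $1$. We claim that
\begin{equation}\label{eq:rem}
\Big\|\sum_iD_i\big[\pi_i\ip{u_i}{E_iX}\ip{u_i}{E_iF}\big]\Big\|_1\lesssim\eps,\qquad
\Big\|\sum_iD_i\big[\pi_i\ip{u_i}{E_iX}\gamma_i\big]\Big\|_1\lesssim\chi .
\end{equation}
By \eqref{eq:decay}, it suffices to bound the terms obtained by expanding $X$ and $F$ in pure degrees. So let $X$ have pure degree $k$ and replace $F$ by $w_l$. The two sums then have degrees at most $k+l+1$ and $k+1$. We apply Lemma~\ref{lem:L1} below.

In the first sum let $V_i$ be the bracket. Then $E_iV_i^2\le\eps^2|E_iX|^2|E_iw_l|^2/n$. Also $\max_i|E_iX|\le|X|+(\sum_i|D_iX|^2)^{1/2}$. The lemma and Cauchy--Schwarz give the bound
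\[
6(k+l+1)(1+\sqrt k)\,\eps\,\|X\|\|w_l\|.
\]

In the second sum the bracket satisfies $E_iV_i^2\le\eps(n\E\gamma^4)^{1/2}|E_iX|^2/n$. This gives the bound $6(k+1)\eps^{1/2}(n\E\gamma^4)^{1/4}\|X\|$. Alternatively, split the bracket as $V_i+V_i'$ according to whether or not $|\ip{u_i}{E_iX}|\le\eps^{1/2}|E_iX|$. Then
\[
E_iV_i^2\le\frac{\eps|E_iX|^2}n,\qquad E_i|V_i'|\le\frac{E_i[\ip{u_i}{E_iX}^2|\gamma_i|]}{\eps^{1/2}|E_iX|}\le\frac{\eps^{1/2}|E_iX|}n .
\]
This gives the bound $6(k+2)\eps^{1/2}\|X\|$, and \eqref{eq:rem} follows.

\medskip\noindent{\bf Step 5. The fluctuations of $Z$.}
Write $\approx$ for equality up to an error $\lesssim\chi$ in $L^1$. For deterministic $|a|\le1$, \eqref{eq:F} and \eqref{eq:rem} give
\[
\ip{a}{F}\approx\sum_iD_i[\ip{u_i}{a}\alpha_i]\approx0 .
\]
Next insert \eqref{eq:F} in one factor of $\ip{F}{WF}$, and write $F=E_iF+D_iF$ in the other:
\begin{align*}
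\ip{F}{WF}&\approx\sum_iD_i\big[\ip{u_i}{E_iWF}\alpha_i\big]+\sum_i\ip{WD_iF}{u_i\alpha_i-E_i(u_i\alpha_i)}\\
&\approx\sum_i\ip{D_iF}{Wu_i}\alpha_i\approx\sum_i\beta_i\alpha_i^2 .
\end{align*}
The second step uses \eqref{eq:rem} and $\sum_i\|E_i(u_i\alpha_i)\|^2\lesssim1/n$. The third uses \eqref{eq:DF} and \eqref{eq:zeta}.

Finally, $\alpha_i^2-\gamma_i^2=\ip{u_i}{E_iF}^2-2\gamma_i\ip{u_i}{E_iF}$. Let $a=n\E[\beta\gamma u]$, so that $|a|\le1$. By \eqref{eq:rem},
\[
\sum_i\beta_i(\alpha_i^2-\gamma_i^2)\approx\frac1n\sum_i\big(\ip{E_iF}{\Phi(W)E_iF}-2\ip{a}{E_iF}\big)\approx\ip{F}{\Phi(W)F}.
\]
The last step uses $n^{-1}\sum_i\|D_iF\|\lesssim n^{-1/2}$ and $\ip{a}{F}\approx0$. Therefore $Z\approx0$. \qed

\subsection{Stability and conclusion}

In the setting of Theorem~\ref{thm:main}, $\|\Phi(W)\|_\op\le(1-1/\rho)\|W\|_\op$, so Proposition~\ref{prop:approx} applies. Put $v=G^{1/2}\phi=\sqrt s\,u$ and $M=G+\sum_iv_iv_i^\sT$. Subtracting \eqref{eq:approx} from \eqref{eq:exact} gives
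\begin{equation}\label{eq:diff}
M(w-F)=\sum_iv_i\sqrt{s_i}\,q_i+r .
\end{equation}
The norm of $M^{-1}$ can be large. The next lemma shows that this does not matter on vectors of low degree.

\begin{lemma}\label{lem:stab}
Let $p\in\cH$ and $e\in\R^n$ be random vectors of degree at most $k$, and let $J=G^{1/2}p+\sum_iv_ie_i$. Then $\|M^{-1}J\|^2\le C\rho^2(k+1)(\|p\|^2+\|e\|^2)$.
\end{lemma}

\begin{proof}
Let $X=M^{-1}J$. Since $M=AA^*$ for the map $A:(p,e)\mapsto J$, we have
\[
\ip{X}{GX}\le\ip{J}{M^{-1}J}\le|p|^2+|e|^2 .
\]
As $G+T=I$, it remains to bound $\E\ip{X}{TX}$.

Add an independent sample $z_0$ and put $M_+=M+v_0v_0^\sT$. A superscript $i$ means that $z_i$ is replaced by $z_0$. Then $M^i=M_+-v_iv_i^\sT\succeq G$. By the Sherman--Morrison formula, $(M^i)^{-1}v_i$ equals $M_+^{-1}v_i$ times the scalar $1+\ip{v_i}{(M^i)^{-1}v_i}\le1+|\phi_i|^2\le\rho$. By exchangeability,
\begin{align*}
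\E\ip{X}{TX}&\le n\E\ip{v_0}{X}^2=\sum_{i=1}^n\E\ip{v_i}{X^i}^2\le\rho^2\sum_{i=1}^n\E\ip{v_i}{M_+^{-1}J^i}^2\\
&\le2\rho^2\,\E\ip{J}{M_+^{-1}J}+2\rho^2\sum_{i=1}^n\E\ip{J^i-J}{M_+^{-1}(J^i-J)},
\end{align*}
where the last step uses $\sum_iv_iv_i^\sT\preceq M_+$. The first quadratic form is at most $|p|^2+|e|^2$. Moreover,
\[
J^i-J=G^{1/2}(p^i-p)+\sum_{j\ne0,i}v_j(e_j^i-e_j)+v_0e_i^i-v_ie_i .
\]
So the $i$-th form in the sum is at most $|p^i-p|^2+|e^i-e|^2+(e_i^i)^2+e_i^2$. Since $\|p^i-p\|^2=2\|D_ip\|^2$, and likewise for $e$, the expectations add up to at most $(2k+2)(\|p\|^2+\|e\|^2)$.
\end{proof}

Every vector $X$ of pure degree $k<n$ has the form required by the lemma. Indeed, take
\[
e_i=\frac n{n-k}\,\frac{\ip{u_i}{E_iX}}{\sqrt{s_i}},\qquad p=G^{1/2}X-\sum_iD_i(\phi_ie_i).
\]
Then $G^{1/2}p+\sum_iv_ie_i=GX+\sum_iE_i(v_ie_i)=GX+TX=X$. Both $p$ and $e$ have degree at most $k+1$. By \eqref{eq:CS} and $n/(n-k)\le k+1$, their norms are $\lesssim(k+1)^{3/2}\|X\|$. Applying Lemma~\ref{lem:stab} to each $q_{[k]}$ and $r_{[k]}$ in \eqref{eq:diff}, we conclude that $\|w-F\|\lesssim\eps$.

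Let $a=n\E[s\gamma u]$ and $W=n\E[sgP]$. Their norms are $\lesssim1$. By \eqref{eq:g}, $\ip{u}{Wu}=s(g-1)$, and so $W-\Phi(W)=n\E[sP]$. Therefore
\[
n\Rt=n\E b^2-2\ip{a}{w}+\ip{w}{(W-\Phi(W))w},\qquad\ip{u_i}{Wu_i}\gamma_i^2=(g_i-1)b_i^2 .
\]
Replacing $w$ by $F$ costs $\lesssim\eps$ in $L^1$. Since $F$ is centered and $\E\widehat R_n=R_n$, Proposition~\ref{prop:approx}(b) gives
\[
|\E\Rt-R_n|\lesssim\eps\,\E b^2,\qquad\E|\Rt-\widehat R_n|\lesssim\chi\,\E b^2 .
\]
These imply \eqref{eq:m1} and \eqref{eq:m2}. Finally, $n\E\gamma^4=n^{-1}(\|\gamma\|_4/\|\gamma\|_2)^4$, so $\chi\le2\eps\|\gamma\|_4/\|\gamma\|_2$. Together with $\|\widehat R_n-R_n\|\lesssim n^{-1/2}\|b\|_4^2$, this proves \eqref{eq:m3}. \qed

\subsection{Technical lemma}

\begin{lemma}\label{lem:L1}
Let $V=\sum_iD_i(V_i+V_i')$ with integrable $V_i,V_i'$. Suppose that $V$ is a sum of integrable functions, each depending on at most $k\ge1$ samples. Then
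\[
\E|V|\le6k\,\E\Big(\sum_iE_iV_i^2\Big)^{1/2}+6\sum_i\E|V_i'| .
\]
\end{lemma}

\begin{proof}
Let $f=\mathrm{sign}(V)$. Obtain $z'$ from $(z_1,\dots,z_n)$ by resampling each coordinate independently with probability $t$, and let $f_t$ be the average of $f(z')$ over the resampling.

Fix the sample. Let $h_i$ be the function of one variable obtained by averaging $f(z')$ over all coordinates except the $i$-th. It does not depend on $z_i$, and $f_t=(1-t)h_i(z_i)+t\E h_i(z_0)$ for a fresh sample $z_0$. Hence
\[
\sum_iE_i(D_if_t)^2\le\sum_i\Var\, h_i(z_0)\le\frac1t\sum_i\Var\, h_i(z_i')\le\frac1t\Var f(z')\le\frac1t,
\]
where the third inequality is Bessel's. Since $\E[f_tV]=\sum_i\E[(D_if_t)(V_i+V_i')]$, we get
\[
|\E[f_tV]|\le t^{-1/2}\,\E\Big(\sum_iE_iV_i^2\Big)^{1/2}+2\sum_i\E|V_i'| .
\]
Resampling is self-adjoint, so $\E[f_tV]$ is a polynomial in $t$ of degree at most $k$. Its value at $0$ is $\E|V|$. By the extremal property of Chebyshev polynomials, this value is at most $\big(\frac{1+\sqrt{t_0}}{1-\sqrt{t_0}}\big)^k$ times the maximum modulus on $[t_0,1]$. For $t_0=1/(4k^2)$ the factor is at most $3$.
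\end{proof}

\section{Proof of Theorem \ref{thm:sphere}: bounding the fourth moment}\label{app:eta}

Write $k^\flat=k$ on the sphere and $k^\flat=\min(k,d-k)$ on the hypercube. Then $B_k$ is nondecreasing in $k^\flat$, and $\binom dk\le B_k\le d^k$. On the hypercube, multiplication by the full parity exchanges degrees $k$ and $d-k$. In both cases a polynomial of degree $L$ satisfies $\|f\|_4\le3^{L/2}\|f\|_2$ \cite{Bon70,Bec92}.

We have $K=\sum_kp_kQ_k$ with weights $p_k=t_kB_k/n\le B_k/n$ and $\sum_kp_k\le1$. For fixed $x$ and any set $\cN$ of points $x'$, the bounds $|K|\le1$ and $n\E K^2\le1$ give
\begin{equation}\label{eq:near}
\delta\le n\P(\cN)+\sup_{x'\notin\cN}K(x,x')^2 .
\end{equation}
Since $\eta\le2$, we may assume that $d$ is large in Steps 1--3.

\medskip\noindent{\bf Step 1. The range $n\le e^{c_0d}$.}
Let $L\ge0$ be minimal with $B_{L+1}\ge n^2$. For small $c_0$ we have $L\le d/9^4$, and thus $9^{4L}\le B_L\le n^2$. If $n\le d^\kappa$, then $L\le2\kappa$ for large $d$.

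Let $f=\sqrt n\ip{u}{a}$ with $|a|\le1$. Its part with $k^\flat\le L$ has $L^4$ norm at most $2\cdot3^{L/2}$. The rest is bounded pointwise by $\sqrt n$, and its squared $L^2$ norm is at most $\max_{k^\flat>L}t_k\le n/B_{L+1}\le1/n$. So the rest has $L^4$ norm at most $1$. Hence $\eta\le C9^L/n$, which proves (a).

\medskip\noindent{\bf Step 2. The sphere with $n\ge e^{c_0d}$.}
We first show that
\begin{equation}\label{eq:geg}
|Q_k(\cos\theta)|\le2\exp\big(-c\min\{k^2\theta^2/d,\,d\}\big),\qquad k\ge1,\quad0\le\theta\le\pi/2 .
\end{equation}
The function $f(\theta)=Q_k(\cos\theta)$ solves $f''+(d-2)\cot\theta\,f'+\nu^2f=0$, where $\nu^2=k(k+d-2)$. So Sonine's function $f^2+f'^2/\nu^2$ is nonincreasing on $[0,\pi/2]$. The function $v=-f'/f$ has $v(0)=0$, $v'(0)>0$ and
\[
v'=\nu^2+v^2-(d-2)v\cot\theta .
\]
Let $\theta_1=\arctan\frac{d-2}{2\nu}$. On $(0,\theta_1)$ we have $v'>0$ where $v=0$, and $v'<0$ where $v=\nu$. Thus $0\le v\le\nu$ and $f>0$ on $[0,\theta_1]$. There $v'\ge\nu^2-(d-2)v/\theta$, which gives $v\ge\nu^2\theta/(d-1)$. Combining these facts,
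\[
f(\theta)^2\le2\exp\big(-\nu^2\min(\theta,\theta_1)^2/(d-1)\big).
\]
Since $\nu\theta_1\ge\frac\pi4\min(\nu,\frac{d-2}2)$, \eqref{eq:geg} follows.

Let $L$ be minimal with $\sum_{k\le L}B_k>ne^{-c_0d/2}$. This sum is at most $2\binom{L+d-1}{d-1}$. It follows that $L\ge c_1d$, and then that $n\le(C_1L/d)^{d-1}$, for absolute constants $c_1,C_1$. Let $\cN$ consist of the points within angle $\theta_0=d/(2C_1L)$ of $\pm x$. Then $n\P(\cN)\le n\theta_0^{d-1}\le2^{1-d}$. The degrees $k<L$ have total weight at most $e^{-c_0d/2}$. For $k\ge L$, \eqref{eq:geg} gives $|Q_k|\le2e^{-cd}$ outside $\cN$. Now (b) follows from \eqref{eq:near} and Lemma~\ref{lem:delta}.

\medskip\noindent{\bf Step 3. The hypercube with $n\ge e^{c_0d}$.}
At Hamming distance $j$ we have $Q_k=\E(-1)^X$, where $X$ is the size of the intersection of a fixed $j$-set with a uniform $k$-set. A hypergeometric variable is distributed as a sum of independent Bernoulli variables \cite{VM82}. Since $|1-2p|\le e^{-2p(1-p)}$, we get
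\[
|Q_k|\le e^{-2\Var X}\le e^{-j^\flat k^\flat/(2d)}.
\]
For small $c_1$, the degrees with $k^\flat<c_1d$ have total weight $o(1)$. Fix an integer $J$. Then $|K|\le e^{-c_1J/2}+o(1)$ whenever $j^\flat\ge J$.

If $n\le2^d/d^J$, take $\cN=\{j^\flat<J\}$, for which $n\P(\cN)=O(1/d)$. Otherwise take $\cN=\{\pm x\}$, for which $n\P(\cN)=2n/2^d\to0$. In this second case the degrees with $|k-d/2|>d^{2/3}$ have total weight at most $2d^Je^{-2d^{1/3}}$. For the other degrees and $1\le j^\flat<J$, comparison with sampling with replacement gives $|Q_k|=|1-2k/d|^{j^\flat}+o(1)=o(1)$.

In both cases $\limsup\delta\le e^{-c_1J}$. Letting $J\to\infty$ proves (c). \qed

\medskip\noindent{\bf Step 4. Fixed dimension, for Theorem \ref{thm:MP}.}
Here we are on the sphere, $\ell\to\infty$, $n\asymp\ell^{d-2}$ and $|K|\le|Q_\ell|$. By \cite[Theorem 7.32.2]{Sze75}, $|Q_\ell(\cos\theta)|\le C_d(\ell\theta)^{-(d-2)/2}$ for $1/\ell\le\theta\le\pi/2$. Take $\cN$ as in Step 2, with $\theta_0=\ell^{-1+1/d}$. Then $n\theta_0^{d-1}=O(\ell^{-1/d})$, and both terms of \eqref{eq:near} tend to zero.

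\section{Proof of Theorem \ref{thm:ridgeless}: arbitrarily small ridge}\label{app:ridgeless}

Proposition~\ref{prop:approx} does not involve $\lambda$. We only have to replace Lemma~\ref{lem:stab}, and we do so with sharp bounds on extreme singular values.

\subsection{Extreme singular values under incoherence}

\begin{proposition}\label{prop:edge}
Let $u_1,\dots,u_n$ be i.i.d.\ vectors in a separable Hilbert space, with $|u_i|^2=\tau$ and $t_-I\preceq T=n\E[u_1u_1^\sT]\preceq t_+I$. Suppose that $n\to\infty$, that $\tau,t_+=O(1)$, and that
\begin{equation}\label{eq:coh}
\P\big(|\ip{u_1}{u_2}|>(\log n)^{-3}\big)=o(n^{-6}).
\end{equation}
Let $Ua=(\ip{u_i}{a})_{i\le n}$. With probability tending to one, for all unit vectors $a$ and $e$,
\[
\sqrt{t_-}-\sqrt\tau-o(1)\le|Ua|\le\sqrt{t_+}+\sqrt\tau+o(1),\qquad|U^*e|\ge\sqrt\tau-\sqrt{t_+}-o(1).
\]
\end{proposition}

\begin{proof}
Draw a pool of $N=n^3$ vectors $u_j$, and select each by an independent Bernoulli variable $\delta_j$ of mean $p=n(1\pm n^{-1/3})/N$. With high probability, at least $n$ vectors are selected for the sign $+$, and at most $n$ for the sign $-$. Each of the three bounds is monotone in the set of vectors. So it suffices to prove them for the selected vectors, for either sign.

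With high probability, all inner products between distinct vectors of the pool are at most $(\log n)^{-3}$ in absolute value. Also $\|p\sum_ju_ju_j^\sT-T\|_\op=o_\P(1)$, because $\E\|\frac nN\sum_ju_ju_j^\sT-T\|_F^2\le\tau^2/n$. Condition on such a pool.

Let $\psi_S=\prod_{j\in S}(\delta_j-p)/\sqrt{p(1-p)}$. Regard $U$ as an operator from random vectors $X=\sum_SX_S\psi_S$ to random vectors indexed by the selected set, both with their $L^2$ norms. The second space has the orthonormal basis $p^{-1/2}\delta_j\psi_S\mathbf e_j$, $j\notin S$, where $\mathbf e_j$ is a coordinate vector. In this basis,
\[
(UX)_{j,S}=\sqrt p\,\ip{u_j}{X_S}+\sqrt{1-p}\,\ip{u_j}{X_{S\cup\{j\}}}=:(U_0X)_{j,S}+(U_1X)_{j,S}.
\]
The operator $U_0^*U_0$ is block diagonal, with blocks $p\sum_{j\notin S}u_ju_j^\sT$. The operator $U_1U_1^*$ is also block diagonal. Its blocks are indexed by the sets $S'=S\cup\{j\}$ and equal $1-p$ times the Gram matrix of $(u_i)_{i\in S'}$.

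Call $|S|$ the level, and let $k=\lceil\log^2n\rceil$. On levels at most $k$, the two kinds of blocks are $T+o(1)$ and $\tau I+o(1)$ in operator norm. By the triangle inequality, the three asserted bounds hold in $L^2$ norm for all random vectors of level at most $k$. The upper bound holds for $U^*$ as well.

Let $A$ be $UU^*$ or $U^*U$. We have shown that the compression of $A$ to levels at most $k$ has spectrum in an interval $[\mu-\Delta,\mu+\Delta]$, whose endpoints are the squared positive parts of the asserted bounds. Since $A$ raises the level by at most one, $\|(A-\mu)^ke\|\le\Delta^k\|e\|$ for every $e$ of level zero.

For $UU^*$, summing over $e=\delta_j\mathbf e_j$ gives $\E\Tr(A-\mu)^{2k}\le2n\Delta^{2k}$. The operator $U^*U$ is needed only when $t_->\tau$. The dimension of the space is then at most $\Tr(T)/t_-\le n$, and summing over a basis gives the same estimate. By Markov's inequality, $\|A-\mu\|_\op\le n^{1/k}\Delta=(1+o(1))\Delta$ with probability at least $1-2/n$.
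\end{proof}

\begin{lemma}\label{lem:coh}
On the sphere or the hypercube, let $\ip{u(x)}{u(x')}=\sum_kp_kQ_k(\ip{x}{x'}/d)$, where $0\le p_k\le CB_k/n$ and $\sum_kp_k\le C$. If $n\to\infty$ and $n\le e^{c_0d}$, then \eqref{eq:coh} holds.
\end{lemma}

\begin{proof}
Let $L=\log n/(2\log d)$. The degrees with $k^\flat\le L$ have total weight $O(n^{-1/2})$. The degrees with $k^\flat>d/36$ contribute a function of squared $L^2$ norm $O(2^{-d/36})$. For small $c_0$, it exceeds $(\log n)^{-4}$ in absolute value with probability $o(n^{-6})$.

For the other degrees, note that $t=\ip{x}{x'}/d$ satisfies $|t|\le t_0=4\sqrt{\log n/d}\le1/6$ outside an event of probability $2n^{-8}$. In both models,
\[
tQ_j=(1-a_j)Q_{j+1}+a_jQ_{j-1},\qquad0\le a_j\le j/d .
\]
Indeed $a_j=j/(2j+d-2)$ on the sphere and $a_j=j/d$ on the hypercube. By induction on $j$, $|Q_k(t)|\le(3\max\{t_0,\sqrt{k/d}\})^k$ for $k\le d/36$. The remaining degrees thus contribute $O(\min\{t_0,2^{-L}\})$. If $\log n\le d^{1/10}$, then $t_0=o((\log n)^{-3})$. Otherwise $2^{-L}=o(d^{-3})=o((\log n)^{-3})$.
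\end{proof}

\subsection{Proof of Theorem \ref{thm:ridgeless}}

Fix $a\in(0,1/4)$ such that eventually $\Upsilon\le1-4a$. Constants may depend on $a$. Assume first that $\lambda>0$, and put $\tau=|u|^2=1-1/s$. Since $\ip{u}{Tu}=\Upsilon$, we have $\Phi(I)=\tau T$ and $\Phi(T)=\Upsilon T$. So Proposition~\ref{prop:approx} applies with $\rho=1/(2a)$, however small $\lambda$ is.

\medskip\noindent{\bf Step 1. Two lower bounds.}
We show that, with probability tending to one,
\begin{equation}\label{eq:infsup}
G+U^*U\succeq cI,\qquad UU^*+I/s\succeq cI .
\end{equation}
By Lemma~\ref{lem:coh}, Proposition~\ref{prop:edge} applies to each family of vectors used below. In particular $\|U\|_\op\le3$.

Let $\Pi$ project on the degrees with $t_k\ge1-a$. Then $|\Pi u|^2\le\Upsilon/(1-a)\le1-3a$. Applying the proposition to $\Pi u$ gives, for all $X$,
\[
|U\Pi X|\ge\big(\sqrt{1-a}-\sqrt{1-3a}-o(1)\big)|\Pi X|.
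\]
Also $|U\Pi X|\le|UX|+3|X-\Pi X|$ and $a|X-\Pi X|^2\le\ip{X}{GX}$. This proves the first bound.

The second bound is trivial if $1/s\ge a$. Otherwise define $\tilde u$ as in \eqref{eq:hom}, with $t_k$ replaced by $2t_k-t_k^2\le\min(1,2t_k)$. Then $|\tilde u|^2=2\tau-\Upsilon\ge1+2a$. Hence
\[
2UU^*\succeq\tilde U\tilde U^*\succeq\big(\sqrt{1+2a}-1-o(1)\big)^2I .
\]

\medskip\noindent{\bf Step 2. Stability.}
Let $X=w-F$ and $e=\alpha^*-\alpha$. By \eqref{eq:exact} and \eqref{eq:approx}, $GX=U^*e+r$ and $UX+e/s=q$. Therefore
\[
\mathcal E:=\ip{X}{GX}+|e|^2/s=\ip{q}{e}+\ip{r}{X}.
\]
Since $G\preceq I$ and $s\ge1$, \eqref{eq:infsup} gives $c|X|^2\le2\mathcal E+2|q|^2$ and $c|e|^2\le2\mathcal E+2|r|^2$. Adding these and using Cauchy--Schwarz, we find $|X|\le C(|q|+|r|)$. So $X$, restricted to the event \eqref{eq:infsup}, has $L^2$ norm $O(\eps)$.

\medskip\noindent{\bf Step 3. Concluding.}
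As $s$ is constant and $n\E\gamma^2=1$,
\[
\Rt=\E b^2\,\big(1-2\ip{m}{w}+\ip{w}{Tw}\big).
\]
The operator $W=T/(1-\Upsilon)$ satisfies $W-\Phi(W)=T$ and $\ip{u}{Wu}=g-1$. Proposition~\ref{prop:approx}(b) and Step 2 give, for $t>0$,
\begin{equation}\label{eq:tail}
\P\big(|\Rt-\widehat R_n|>t\chi\,\E b^2\big)\le C/t+o(1).
\end{equation}
Here $\chi=\eps+\eps^{1/2}\min\{1,n^{-1/4}\|b\|_4/\|b\|_2\}$. The $o(1)$ is uniform in the kernel and in $\lambda$, because Step 1 holds along every sequence.

As $\lambda\downarrow0$, each $t_k$ increases to its limit and $\sum_kt_kB_k\le n$. Hence $u$ and $\TT f_*$ converge uniformly, and $\Upsilon$ increases. Both sides of the strict inequality in \eqref{eq:tail} converge almost surely, so Fatou's lemma extends \eqref{eq:tail} to $\lambda=0$. The two assertions now follow as at the end of the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:aniso}: anisotropic covariates}\label{app:aniso}

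\noindent{\bf Step 1. Concentration in feature space.}
We may take $\phi(x)=\lambda^{-1/2}(\sqrt{h_k}\,x^{\otimes k})_{k\ge0}$. This map and its first two derivatives are bounded on each ball. For a standard Gaussian vector $\omega_0$ and $0\le t\le cd^{2a}$,
\[
\E e^{t|x|^2}=\E e^{\sqrt{2t}\ip{\omega_0}{x}}\le\E e^{Ct|\Gamma^\sT\omega_0|^2}\le e^{Ct}.
\]
Hence $\E|\phi|^4=O(1)$, and $x$ leaves a fixed ball with probability at most $e^{-cd^{2a}}$.

For $\|W\|_\op\le1$, let $f(\omega)$ be $\ip{\phi}{W\phi}$ times a smooth cutoff in $x$ equal to $1$ on that ball. Then $|\nabla f|\le Cd^{-a}$ and $|\partial_j^2f|\le C|\Gamma\mathbf e_j|^2$. Let $f^j$ be the value of $f$ after replacing $\omega_j$ by an independent copy $\omega_j'$. Since $\sum_j|\Gamma\mathbf e_j|^4\le L^2d^{-2a}$, Taylor's formula gives
\[
V:=\sum_j(f-f^j)^2\le Cd^{-2a}\big(1+\max_j|\omega_j-\omega_j'|^4\big).
\]
The moment form of the Efron--Stein inequality \cite[Theorem 2]{BBLM05} gives $\|f-\E f\|_p\le C\sqrt p\,\|\sqrt V\|_p$ for $p\ge2$. The right side is at most $C_pd^{-a}\log d$. So for every $D$,
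\begin{equation}\label{eq:quad}
\sup_{\|W\|_\op\le1}\P\big(|\ip{\phi}{W\phi}-\E\ip{\phi}{W\phi}|>d^{-a/2}\big)=O(d^{-D}).
\end{equation}

\medskip\noindent{\bf Step 2. Truncating the kernel.}
Let $s_0=n\lambda_*/\lambda$ and $G_0=(I+n\E[\phi\phi^\sT]/s_0)^{-1}$. The definitions of $\lambda_*$ and $\Upsilon$ give
\[
s_0=1+\E\ip{\phi}{G_0\phi}=O(1),\qquad\Upsilon=\E\ip{\phi}{G_0(I-G_0)\phi}/s_0\le1-1/s_0 .
\]
Let $\Omega$ be the set of $x$ where the deviation in \eqref{eq:quad} is at most $d^{-a/2}$ for each of $W=I$, $G_0$ and $G_0(I-G_0)$. Then $n\E[(1+|\phi|^2)\ind_{\Omega^c}]\to0$.

Consider the kernel with features $\phi\ind_\Omega$, and let $s,G,u,g,\bar f,\eta,R_n$ refer to it. It has $\rho=O(1)$. With high probability all $x_i$ lie in $\Omega$, and the two kernels then give the same $\hat\theta$. We have $|\hat\theta|^2\le\sum_iy_i^2=O_\P(n)$ and $\E[y^2\ind_{\Omega^c}]\to0$. So the two test errors differ by $o_\P(1)$. By Corollary~\ref{cor:ui}, it remains to show that $\eta\to0$ and $R_n-\Rs\to0$.

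Let $|e|\le1$ and $e'=G^{1/2}e$. Then $|e'|\le1$ and $\E\ip{\phi}{e'}^2=O(1/n)$. By \eqref{eq:quad} with $W=e'e'^\sT$, we have $\ip{u}{e}^2\le C/n+d^{-a/2}$ outside an event of probability $o(1/n)$. Since $|u|\le1$ and $n\E\ip{u}{e}^2\le1$, this gives $\eta\to0$.

\medskip\noindent{\bf Step 3. Comparing the two formulas.}
Let $s'$ equal $s_0$ on $\Omega$ and $1$ elsewhere. Then $\|G_{s'}-G_0\|_\op\to0$, so $\Psi(s')=(1+o(1))s'$ uniformly. Iterating \eqref{eq:contr} shows that $s=s_0+o(1)$ uniformly on $\Omega$. Consequently $\|G_0^{-1/2}GG_0^{-1/2}-I\|_\op\to0$, and uniformly on $\Omega$,
\[
n\E_{x'}K(x,x')^2=\ip{\phi}{G(I-G)\phi}/s=\Upsilon+o(1).
\]
Summing the Neumann series for \eqref{eq:g} gives $g=1/(1-\Upsilon)+o(1)$ uniformly on $\Omega$.

Finally, $\TT f_*=\ip{\theta_0}{\phi}$ with $\theta_0=nG_0\E[\phi y]/s_0$, while $\bar\theta=nG\E[\phi y\ind_\Omega/s]$. For every $\pi\in L^2$ we have $|nG_0^{1/2}\E[\phi\pi]|\le\sqrt{ns_0}\,\|\pi\|$. Apply this to $\pi=y$, and to $\pi=y(\ind_\Omega/s-1/s_0)$, which tends to zero in $L^2$. We obtain $|\bar\theta|=O(\sqrt n)$ and $|G_0^{-1/2}(\bar\theta-\theta_0)|=o(\sqrt n)$. Therefore $\|\bar f-\TT f_*\|\to0$. Since $b=y$ outside $\Omega$,
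\[
R_n=\frac{\E(y-\TT f_*(x))^2}{1-\Upsilon}+o(1)=\Rs+o(1).
\]
This completes the proof. \qed

\end{document}
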